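# Representing coalition powers with and without independence of agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ju and Ågotnes characterized the actual and alpha powers of the four classes of general concurrent game frames that do not assume independence of agents. We treat all eight classes. For finite frames with independence, we characterize actual powers by a recursive list of first-order conditions. For three or more agents no finite list suffices: representability is $\Pi^0_1$-complete, and representability with finitely many actions is $\Sigma^0_1$-complete. It follows that Socially Friendly Coalition Logic is undecidable. Without independence, polynomially many actions always suffice for a fixed number of agents, but for three or more agents no monadic second-order condition on states and powers characterizes representability. Finally, we extend the alpha representation theorem to all eight classes.

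## 1. Setting and results

### 1.1 Definitions

Let $Ag=\{1,\dots,n\}$ be the set of agents. A *game* $G$ over a nonempty set $W$ consists of nonempty action sets $A_i$ and a map $o:\prod_i A_i\to\mathcal P(W)$. A *joint action* of a coalition $C\subseteq Ag$ is an element $p\in\prod_{i\in C}A_i$. Joint actions of $Ag$ are called *profiles*. Put
$$o(p)=\bigcup\{o(\sigma):\sigma\text{ is a profile extending }p\}.$$
Thus $o(q)\subseteq o(p)$ whenever $q$ extends $p$. Call $p$ *available* if $o(p)\ne\emptyset$. The game is

- *serial* ($\mathsf S$) if some profile is available;
- *independent* ($\mathsf I$) if the union of available joint actions of two disjoint coalitions is always available;
- *deterministic* ($\mathsf D$) if $|o(\sigma)|\le1$ for every profile $\sigma$.

For $\Lambda\subseteq\{\mathsf S,\mathsf I,\mathsf D\}$, a *$\Lambda$-game* is a game with the properties in $\Lambda$. Standard concurrent games have all three.

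A *system* over $W$ is a family $N=(N_C)_{C\subseteq Ag}$ with $N_C\subseteq\mathcal P(W)$. The members of $N_C$ are the *powers* of $C$. The system is *finite* if $W$ is finite. The *actual system* of $G$ is
$$N_C(G)=\{o(p):p\text{ is an available joint action of }C\}.$$
The *alpha system* of $G$ is obtained by closing each $N_C(G)$ under supersets. A system is *$\Lambda$-representable* if it is the actual system of a $\Lambda$-game. It is *finitely* $\Lambda$-representable if the action sets can be taken finite.

A general concurrent game frame in the sense of [1] assigns a game over its state set $W$ to each state, and a neighborhood frame assigns a system to each state. All conditions in [1] are imposed state by state. The use there of one common action set is immaterial: embed the $A_i$ in a common set and give all new profiles the outcome $\emptyset$. Conversely, a single system yields a frame by using it at every state. So all results below apply to frames as well.

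The system with all $N_C$ empty is $\Lambda$-representable exactly when $\mathsf S\notin\Lambda$. Every other representable system is *proper*: $N_\emptyset$ is a singleton $\{T\}$ and no power is empty. A game with a proper actual system is serial. It is deterministic exactly when all powers of $Ag$ are singletons. So for actual powers the only substantial distinction is whether $\mathsf I\in\Lambda$.

A *power profile* of $N$ is a family $\gamma=(\gamma_C)$ with $\gamma_C\in N_C$ and $\gamma_C\subseteq\gamma_B$ for $B\subseteq C$. A *coherent cover* [1] is a set $\Omega$ of power profiles such that $N_C=\{\gamma_C:\gamma\in\Omega\}$ for all $C$, and
$$\gamma_C=\bigcup\{\delta_{Ag}:\delta\in\Omega,\ \delta_B=\gamma_B\text{ for all }B\subseteq C\}\qquad(\gamma\in\Omega,\ C\subseteq Ag).\tag{1}$$

To make "condition on powers" precise, let $\operatorname{Inc}(N)$ be the structure with universe $W\sqcup\{(C,X):X\in N_C\}$. It has unary predicates for $W$ and for the powers of each coalition, and the membership relation between states and powers. Monadic second-order (MSO) sentences about $\operatorname{Inc}(N)$ can quantify over states, powers, arbitrary sets of states, and arbitrary families of powers.

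### 1.2 Best previous results

- **Alpha powers of standard games** were characterized by Pauly [5], with a correction by Goranko, Jamroga and Turrini [6].
- **Actual powers of individual agents** were characterized by van Benthem, Bezhanishvili and Enqvist [4] for two agents, and by Ciardelli [3] for any finite number of agents. These results do not cover larger coalitions.
- **For two agents**, Chen, Ju and Ågotnes [2] characterized actual and alpha powers for all eight $\Lambda$. Their characterization of actual powers is a finite list of conditions, each expressible in MSO.
- **For any number of agents and $\mathsf I\notin\Lambda$**, the same authors [1] characterized both kinds of power. In particular, a proper system is the actual system of some game if and only if it has a coherent cover. Their constructions can produce infinitely many actions from a finite system.

For $\mathsf I\in\Lambda$, the paper [1] characterizes actual powers only through the existence of an auxiliary structure of abstract action profiles. It ends with three open problems:

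1. Find an intrinsic condition for actual powers under independence.
2. Characterize the powers arising from finitely many states and actions.
3. Decide whether coherent coverability has a power-level reformulation in the two-agent style.

### 1.3 New results

Theorems 1 and 2 address the first problem. Theorem 2 is the main result.

**Theorem 1.** For each $n$ there is a computable sequence of first-order sentences $\Phi_1,\Phi_2,\dots$ such that a finite proper system $N$ is the actual system of an independent game if and only if $\operatorname{Inc}(N)\models\Phi_k$ for all $k$.

Proposition 8 gives a version for systems of any cardinality.

**Theorem 2.** Fix $n\ge3$ and $\Lambda\ni\mathsf I$. Let $\mathrm{Rep}$ be the class of finite $\Lambda$-representable systems, and $\mathrm{Fin}$ the class of finite systems that are finitely $\Lambda$-representable.

- (a) $\mathrm{Rep}$ is $\Pi^0_1$-complete and $\mathrm{Fin}$ is $\Sigma^0_1$-complete, under many-one reductions.
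- (b) No decidable class $\mathcal K$ satisfies $\mathrm{Fin}\subseteq\mathcal K\subseteq\mathrm{Rep}$.
- (c) Some system with $|W|=21$ belongs to $\mathrm{Rep}\setminus\mathrm{Fin}$.

Hence no condition that can be checked algorithmically on finite systems characterizes the actual powers of standard concurrent games with three or more agents. This excludes every finite list of conditions quantifying over powers, power profiles, or sets of power profiles. It holds whether or not action sets are required to be finite. For two agents, representability is decidable by [2].

Without independence, the second problem has a positive answer, which strengthens the main theorem of [1].

**Theorem 3.** A proper system with a coherent cover is the actual system of a game in which agent $i$ has exactly $\prod_{C\ni i}|N_C|$ actions. Hence, for $\mathsf I\notin\Lambda$, every finite $\Lambda$-representable system is finitely $\Lambda$-representable.

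The third problem has a negative answer, when "power-level" is read as MSO.

**Theorem 4.** Let $n\ge3$ and let $\Lambda$ be any of the eight labels. No MSO sentence holds in $\operatorname{Inc}(N)$ for exactly those finite systems $N$ that are $\Lambda$-representable.

Finally, the alpha theorem of [1] extends from four classes to eight.

**Theorem 5.** For every $n$ and every $\Lambda$, the alpha systems of $\Lambda$-games are exactly the $\alpha$-representative $\Lambda$-systems of [1, 2], defined in Section 7. If $W$ is finite, $|W|\,2^{|W|+n-1}$ actions per agent suffice.

Undecidability in dimension three is familiar from relation algebras [12], products of modal logics [14] and group STIT logic [15]. Those results motivated Theorem 2, but the proof does not use them. It relies only on the facts about Wang tiles stated in Section 4.

## 2. Preliminaries

Call a game *total* if every profile is available. Total games are serial and independent. Conversely, take a serial independent game and delete its unavailable individual actions. This changes no powers, and repeated use of independence shows that the resulting game is total. So **a serial independent game may be assumed total**.

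Every nonempty set carries an abelian group structure (using the axiom of choice for infinite sets). The next lemma uses the familiar device of selecting an outcome by a group sum, as in [3, 5].

**Lemma 6.** Let $G$ be a serial game and $T=o(\emptyset)$. There is a deterministic game $G'$ with action sets $A_i\times T$ such that
$$N_C(G')=N_C(G)\quad(C\ne Ag),\qquad N_{Ag}(G')=\{\{w\}:w\in T\}.$$
If $G$ is total, so is $G'$.

*Proof.* Make $T$ an abelian group, and fix $c(Z)\in Z$ for each nonempty $Z\subseteq T$. For a profile $\sigma$ of $G$ and $g\in T^n$, put
$$o'(\sigma,g)=\begin{cases}\emptyset&\text{if }o(\sigma)=\emptyset,\\ \{\sum_i g_i\}&\text{if }\sum_i g_i\in o(\sigma),\\ \{c(o(\sigma))\}&\text{otherwise.}\end{cases}$$
Then $o'(\sigma,g)\subseteq o(\sigma)$, and each element of $o(\sigma)$ can be obtained by varying any one coordinate of $g$. If $C\neq Ag$, some coordinate lies outside $C$. So $o'(p,(g_i)_{i\in C})=o(p)$ for every joint action $p$ of $C$. The remaining assertions are immediate. ∎

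**Lemma 7.** Let $N$ be a three-agent system and $n\ge3$. Define an $n$-agent system by $N^+_C=N_{C\cap\{1,2,3\}}$. Then $N^+$ is (finitely) $\Lambda$-representable if and only if $N$ is.

*Proof.* Given a game for $N$, give each additional agent a single action. Given a game for $N^+$, merge agents $3,\dots,n$ into one agent with action set $A_3\times\dots\times A_n$. Both operations give the required powers and preserve $\mathsf S$, $\mathsf I$, $\mathsf D$ and finiteness. ∎

## 3. A characterization with independence

We use the step-by-step method of algebraic logic, in the game form of Hirsch and Hodkinson [13].

Let $N$ be proper, with $N_\emptyset=\{T\}$. An *array* on an ordinal $\xi$ assigns a power $M(p)\in N_C$ to each map $p:C\to\xi$, for all $C\subseteq Ag$, so that $M(q)\subseteq M(p)$ whenever $q$ extends $p$. There is a unique array on $0$. An array on $1$ is a power profile.

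Two players, Challenger and Builder, start from the array on $0$. At the start of round $\xi$ they have an array $M$ on $\xi$. Challenger makes one of the following demands, and Builder must extend $M$ to an array on $\xi+1$ that meets it.

1. Challenger chooses $C$ and $X\in N_C$. The constant map $C\to\{\xi\}$ must receive the value $X$.
2. Challenger chooses $p:C\to\xi$ and $w\in M(p)$. Builder must arrange $w\in M(p^\xi)$, where $p^\xi$ extends $p$ by the value $\xi$ on $Ag\setminus C$.

At limit stages take unions. Builder wins if she always has a reply.

**Proposition 8.** Let $N$ be proper, and let $\kappa$ be an infinite cardinal with $\kappa\geq|W|$ and $\kappa\ge|N_C|$ for all $C$. Then $N$ is the actual system of an independent game if and only if Builder has a winning strategy for $\kappa$ rounds.

*Proof.* Suppose that a total game represents $N$. In each round $\eta$, Builder chooses a profile $\sigma_\eta$ of this game, and she plays
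$$M(p)=o\big((\sigma_{p(i)}(i))_{i\in C}\big)\qquad\text{for } p \text{ with domain } C.$$
By totality these sets are powers, so $M$ is an array. For a demand of type 1 in round $\xi$, she chooses $\sigma_\xi$ extending a joint action of $C$ with outcome $X$. For type 2, she chooses $\sigma_\xi$ extending $(\sigma_{p(i)}(i))_{i\in C}$ with $w\in o(\sigma_\xi)$. In both cases the demand is met.

Conversely, suppose that Builder has a winning strategy. There are at most $\kappa$ potential demands $(C,X)$ and $(p,w)$, where $p:C\to\kappa$ and $w\in W$. List them in a sequence of length $\kappa$ in which each occurs unboundedly often. Let Challenger play the listed demand when it is legal, and the type 1 demand $(\emptyset,T)$ otherwise.

The play produces an array $M$ on $\kappa$. Put $A_i=\kappa$ and $o(\sigma)=M(\sigma)$. This game is total. For each joint action $p$, the array condition gives $o(p)\subseteq M(p)$, and the demands of type 2 give equality. By the demands of type 1, every member of $N_C$ is $M(p)$ for some joint action $p$ of $C$. So the actual system is $N$. ∎

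**Proof of Theorem 1.** Let $\Phi_k$ say that Builder can survive $k$ rounds. An array on $k$ has $(k+1)^n$ entries, and we use one variable for each. Challenger's choices become finite conjunctions over $C$ and $p$, together with universal quantifiers over $X$ and $w$. Builder's replies become existential quantifiers over powers. Inclusion and membership are first-order. So $\Phi_k$ is a first-order sentence computable from $k$.

By Proposition 8, all $\Phi_k$ are necessary. Suppose that they all hold in a finite proper system. Call a finite array *good* if, for every $k$, Builder can survive $k$ further rounds from it. The initial array is good. A demand at a good array has only finitely many replies, so one of them permits survival for arbitrarily many rounds and is good. Builder therefore survives $\omega$ rounds by always playing good arrays. Apply Proposition 8 with $\kappa=\omega$. ∎

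## 4. Undecidability with independence

A *tile set* is a finite nonempty set $\mathcal T$ of maps $t:\{\ell,r,d,u\}\to K$, where $K$ is a finite set of colours. The four arguments stand for left, right, down and up. For $J=\mathbb N$, $\mathbb Z$ or $\mathbb Z/m$, a *tiling* of $J^2$ is a map $\tau:J^2\to\mathcal T$ with
$$\tau(x,y)(r)=\tau(x+1,y)(\ell),\qquad \tau(x,y)(u)=\tau(x,y+1)(d).$$
By compactness, $\mathcal T$ tiles $\mathbb N^2$ if and only if it tiles $\mathbb Z^2$. It tiles *periodically* if it tiles $(\mathbb Z/m)^2$ for some $m\ge2$. We use three known facts.

- **(T1)** Tiling $\mathbb Z^2$ is $\Pi^0_1$-complete [8], and tiling periodically is $\Sigma^0_1$-complete [9].
- **(T2)** No decidable class of tile sets contains all those that tile periodically and none of those that fail to tile $\mathbb Z^2$ [9]; see also [10].
- **(T3)** Some tile set with four colours tiles $\mathbb Z^2$ but does not tile periodically [11].

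As in the reduction of Kahr, Moore and Wang [16], tiles will be attached to pairs of elements. Agent 1 chooses a column and agent 2 a row. Agent 3 chooses a boundary between two consecutive columns or rows. One difficulty is that the system must list the powers exactly, although we cannot know which tiles a tiling will use. Spare actions will realize the remaining powers, and a marker $\sharp$ will distinguish real columns and rows from spare actions.

### 4.1 The system

Take a new symbol $\sharp\notin K$. Let $W$ consist of a state $*$ and distinct states $\ell_k,r_k,d_k,u_k$ for $k\in K\cup\{\sharp\}$. Put $L=\{\ell_k:k\in K\cup\{\sharp\}\}$, and define $R,D,U$ likewise. Define
$$\begin{gathered}
W_0=W\setminus\{\ell_\sharp,r_\sharp,d_\sharp,u_\sharp\},\qquad W_1=W_0\cup\{\ell_\sharp,r_\sharp\},\qquad W_2=W_0\cup\{d_\sharp,u_\sharp\},\\
H=L\cup R\cup\{*\},\qquad V=D\cup U\cup\{*\},\\
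H_k=\{*,\ell_k,r_k\},\qquad V_k=\{*,d_k,u_k\}\qquad(k\in K),\\
P_t=\{*,\ell_{t(\ell)},r_{t(r)},d_{t(d)},u_{t(u)}\}\qquad(t\in\mathcal T),\\
\mathcal S=\{W_0\}\cup\{H_k,V_k:k\in K\}.
\end{gathered}$$
Each $P_t$ and each member of $\mathcal S$ contains $*$ and is included in $W_0$. The three-agent system $N^{\mathcal T}$ is
$$\begin{aligned}
N_\emptyset&=\{W\},& N_{12}&=\{W_1,W_2\}\cup\{P_t:t\in\mathcal T\},\\
N_1=N_2&=\{W_1,W_2\},& N_{13}&=\{L,R,\{*\},V\}\cup\mathcal S,\\
N_3&=\{H,V\}\cup\mathcal S,& N_{23}&=\{D,U,\{*\},H\}\cup\mathcal S,
\end{aligned}$$
together with $N_{123}=\{\{w\}:w\in W\}$.

### 4.2 From tilings to games

**Lemma 9.** If $\mathcal T$ tiles $\mathbb Z^2$, then $N^{\mathcal T}$ is the actual system of a total deterministic game. If $\mathcal T$ tiles periodically, the action sets can be taken finite.

*Proof.* Let $\tau$ tile $J^2$, where $J=\mathbb Z$ or $J=\mathbb Z/m$ with $m\ge2$. Take
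$$A_1=J\sqcup\mathcal T,\qquad A_2=J\sqcup\{\circ\},\qquad A_3=\{h_j,v_j:j\in J\}\sqcup\mathcal S.$$
For $x,y\in J$, $t\in\mathcal T$ and $S\in\mathcal S$, define
$$\begin{aligned}
o(x,y,h_x)&=P_{\tau(x,y)}\cap R,& o(x,\circ,h_x)&=R,\\
o(x,y,h_{x-1})&=P_{\tau(x,y)}\cap L,& o(x,\circ,h_{x-1})&=L,\\
o(x,y,v_y)&=P_{\tau(x,y)}\cap U,& o(t,y,v_y)&=U,\\
o(x,y,v_{y-1})&=P_{\tau(x,y)}\cap D,& o(t,y,v_{y-1})&=D,\\
o(x,\circ,S)&=o(t,y,S)=S,& o(t,\circ,S)&=P_t\cap S.
\end{aligned}$$
Every other profile has outcome $\{*\}$. The clauses do not conflict because $|J|\ge2$, and the game is total.

Taking the union over the actions of the missing agent gives the following outcomes.

*Coalition $\{1,2\}$:*
$$(x,y)\mapsto P_{\tau(x,y)},\qquad (x,\circ)\mapsto W_1,\qquad (t,y)\mapsto W_2,\qquad (t,\circ)\mapsto P_t.$$

*Coalition $\{1,3\}$, with $a\in A_1$:*
$$\begin{gathered}(x,h_x)\mapsto R,\qquad (x,h_{x-1})\mapsto L,\qquad \text{any other }(a,h_j)\mapsto\{*\},\\ (x,v_j)\mapsto V_k,\qquad (t,v_j)\mapsto V,\qquad (a,S)\mapsto S,\end{gathered}$$
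where $k=\tau(x,j)(u)=\tau(x,j+1)(d)$.

*Coalition $\{2,3\}$, with $b\in A_2$:*
$$\begin{gathered}(y,v_y)\mapsto U,\qquad (y,v_{y-1})\mapsto D,\qquad \text{any other }(b,v_j)\mapsto\{*\},\\ (y,h_j)\mapsto H_k,\qquad (\circ,h_j)\mapsto H,\qquad (b,S)\mapsto S,\end{gathered}$$
where $k=\tau(j,y)(r)=\tau(j+1,y)(\ell)$.

These are exactly the powers in $N_{12}$, $N_{13}$ and $N_{23}$. Taking unions again gives:

- for agent 1, $x\mapsto W_1$ and $t\mapsto W_2$;
- for agent 2, $y\mapsto W_2$ and $\circ\mapsto W_1$;
- for agent 3, $h_j\mapsto H$, $v_j\mapsto V$ and $S\mapsto S$.

Finally, $o(\emptyset)=W$. So all coalitions other than $Ag$ have the required powers. Lemma 6 completes the proof. ∎

### 4.3 From games to tilings

**Lemma 10.** If $N^{\mathcal T}$ is the actual system of an independent game, then $\mathcal T$ tiles $\mathbb Z^2$. If the action sets are finite, then $\mathcal T$ tiles periodically.

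*Proof.* We may assume that the game is total. Call $a\in A_1$ a *column* if $o(a)=W_1$, and $b\in A_2$ a *row* if $o(b)=W_2$. Columns and rows exist. For a column $a$ and a row $b$,
$$o(a,b)\subseteq W_1\cap W_2=W_0.$$
Hence $o(a,b)=P_t$ for a unique tile $t$, which we denote by $\tau(a,b)$.

*Claim.* For each column $a$ there is a column $a'$ such that $\tau(a,b)(r)=\tau(a',b)(\ell)$ for all rows $b$.

Since $r_\sharp\in o(a)$, there is $c\in A_3$ with $r_\sharp\in o(a,c)$. The only member of $N_{13}$ containing $r_\sharp$ is $R$, and the only member of $N_3$ containing it is $H$. So $o(a,c)=R$ and $o(c)=H$.

Since $\ell_\sharp\in o(c)$, there is $a'\in A_1$ with $\ell_\sharp\in o(a',c)$. Inspecting $N_{13}$ and $N_1$ gives $o(a',c)=L$ and $o(a')=W_1$. Thus $a'$ is a column.

Now let $b$ be any row. We have $o(b,c)\subseteq W_2\cap H$. The only members of $N_{23}$ included in $W_2\cap H$ are $\{*\}$ and the sets $H_k$. By totality,
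$$\begin{aligned}
\emptyset\ne o(a,b,c)&\subseteq P_{\tau(a,b)}\cap R\cap o(b,c),\\
\emptyset\ne o(a',b,c)&\subseteq P_{\tau(a',b)}\cap L\cap o(b,c).
\end{aligned}$$
The first line forces $o(b,c)=H_k$ with $k=\tau(a,b)(r)$. The second then forces $k=\tau(a',b)(\ell)$. This proves the claim.

Exchange the roles of agents 1 and 2, of $\ell$ and $d$, and of $r$ and $u$. The same argument gives, for each row $b$, a row $b'$ such that $\tau(a,b)(u)=\tau(a,b')(d)$ for all columns $a$.

Fix such maps $a\mapsto a'$ and $b\mapsto b'$. Choose a column $a_0$ and a row $b_0$, and put $a_{x+1}=a_x'$ and $b_{y+1}=b_y'$. Then $(x,y)\mapsto\tau(a_x,b_y)$ tiles $\mathbb N^2$, so $\mathcal T$ tiles $\mathbb Z^2$.

If the action sets are finite, choose $a_0$ and $b_0$ on cycles of the two maps. We obtain a tiling of $(\mathbb Z/m)^2$ for any common multiple $m\ge2$ of the two cycle lengths. ∎

**Proof of Theorem 2.** The map $\mathcal T\mapsto(N^{\mathcal T})^+$ is computable. By Lemmas 7, 9 and 10,
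$$\begin{aligned}
(N^{\mathcal T})^+\in\mathrm{Rep}&\iff\mathcal T\text{ tiles }\mathbb Z^2,\\
(N^{\mathcal T})^+\in\mathrm{Fin}&\iff\mathcal T\text{ tiles periodically}.
\end{aligned}$$
So (T1) gives both hardness assertions in (a). The class $\mathrm{Rep}$ is $\Pi^0_1$ by Theorem 1, since emptiness, properness and the singleton condition for $\mathsf D$ are decidable. The class $\mathrm{Fin}$ is $\Sigma^0_1$ because finite games can be enumerated.

Part (b) follows from (T2). Part (c) follows from (T3), since $|W|=4(|K|+1)+1$. ∎

### 4.4 Socially Friendly Coalition Logic

This logic, due to Goranko and Enqvist [7], is interpreted over standard concurrent game models. The formula $[C](\varphi;\psi_1,\dots,\psi_k)$ holds at a state if $C$ has an actual power there in which every state satisfies $\varphi$ and each $\psi_j$ holds somewhere.

**Corollary 11.** With at least three agents, satisfiability in this logic is undecidable, already at modal depth one. This holds both for arbitrary and for finite action sets. For finite action sets, the valid formulas are not recursively enumerable.

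*Proof.* Given a finite proper system $N$, take an atom $q_w$ for each $w\in W$. Let $\chi$ say that exactly one of these atoms holds. For nonempty $X\subseteq W$, put
$$\pi_{C,X}=[C]\Big(\bigvee_{w\in X}q_w\,;\,(q_w)_{w\in X}\Big).$$
Let $\theta_N$ be the conjunction of $[\emptyset](\chi;\top)$, all $\pi_{C,X}$ with $X\in N_C$, and all $\neg\pi_{C,X}$ with $\emptyset\neq X\notin N_C$.

Suppose that $\theta_N$ holds at a state. Replace each successor by the unique $w$ such that $q_w$ holds there. This gives a standard game over $W$ with the same action sets. In this game, $X$ is an actual power of $C$ exactly when $\pi_{C,X}$ holds at the original state. So its actual system is $N$.

Conversely, given a standard game representing $N$, use it at every state of $W$ and make $q_w$ true only at $w$. Then $\theta_N$ holds. All assertions now follow from Theorem 2(a). ∎

## 5. Finitely many actions without independence

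Each coalition's power will be split additively among its members, as in secret sharing [17]. A coalition then determines the powers of its subcoalitions and leaves all other components free.

**Proof of Theorem 3.** Let $\Omega$ be a coherent cover and $N_\emptyset=\{T\}$. Then $\Omega$ is nonempty, and hence so is every $N_B$. Give each $N_B$ with $B\ne\emptyset$ an arbitrary abelian group structure. Put
$$A_i=\prod_{B\ni i}N_B.$$
For a joint action $p$ of $C$, define $\hat p_\emptyset=T$ and
$$\hat p_B=\sum_{i\in B}p(i)_B\in N_B\qquad(\emptyset\ne B\subseteq C).$$
For a profile $\sigma$, put $o(\sigma)=\hat\sigma_{Ag}$ if the family $\hat\sigma=(\hat\sigma_B)_{B\subseteq Ag}$ belongs to $\Omega$. Otherwise put $o(\sigma)=\emptyset$.

Let $p$ be a joint action of $C$ and let $\delta\in\Omega$. We claim that
$$p\text{ extends to a profile }\sigma\text{ with }\hat\sigma=\delta\iff \delta_B=\hat p_B\text{ for all }B\subseteq C.\tag{2}$$
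The forward implication is immediate. For the converse, consider each $B\not\subseteq C$ and choose $j\in B\setminus C$. Set the $B$-coordinates of the other agents in $B\setminus C$ to zero. Choose the $B$-coordinate of agent $j$ so that the sum over $B$ is $\delta_B$. Different coalitions $B$ use different coordinates, so these choices together define the required $\sigma$.

By (2),
$$o(p)=\bigcup\{\delta_{Ag}:\delta\in\Omega,\ \delta_B=\hat p_B\text{ for all }B\subseteq C\}.$$
If no member of $\Omega$ satisfies the displayed constraints, then $p$ is unavailable. If $\gamma\in\Omega$ satisfies them, then (1) gives $o(p)=\gamma_C\in N_C$. So every actual power of $C$ belongs to $N_C$.

Conversely, let $X\in N_C$, and choose $\gamma\in\Omega$ with $\gamma_C=X$. By (2) for the empty coalition, some profile $\sigma$ has $\hat\sigma=\gamma$. Its restriction to $C$ has outcome $X\neq\emptyset$. So the actual system is $N$.

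The last sentence of the theorem follows because every representable proper system has a coherent cover [1, Corollary 1], and because $\mathsf S$ and $\mathsf D$ are determined by the actual system. The empty system needs only one action per agent. ∎

For a finite proper system let $m=\max_C|N_C|$. The construction uses at most $m^{2^{n-1}}$ actions per agent. Every representing game satisfies $\prod_i|A_i|\ge m$, so some agent needs at least $m^{1/n}$ actions. For fixed $n$, the construction is therefore optimal up to a polynomial.

## 6. No monadic second-order characterization

We prove Theorem 4. For $\mathsf I\in\Lambda$ it follows from Theorem 2, because MSO truth in a finite structure is decidable. So assume $\mathsf I\notin\Lambda$.

We build systems from two chains of powers, so that representability means that the chains have equal length. First let $n=3$, and name the agents $0,1,2$. Agent names, congruences, and subscripts of the letter $x$ are taken modulo 3.

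For $m,m'\ge1$, put
$$J=\{0,2,\dots,6m\}\cup\{1,3,\dots,6m'+1\},\qquad J^-=J\setminus\{6m,\,6m'+1\},$$
$$W=\{x_0,x_1,x_2,s,e\}\cup\{z_k:k\in J^-\}.$$
Define
$$\begin{aligned}
S_0&=\{x_0,s,z_0\},& S_{6m}&=\{x_1,x_2,e,z_{6m-2}\},\\
S_1&=\{x_0,x_1,s,z_1\},& S_{6m'+1}&=\{x_2,e,z_{6m'-1}\},
\end{aligned}$$
and $S_k=\{x_0,x_1,x_2,z_{k-2},z_k\}$ for all other $k\in J$. Note that $z_j\in S_k$ exactly when $k\in\{j,j+2\}$.

Let $Z_i=\{z_k:k\in J^-,\ k+1\equiv i\}$, with $s$ and $e$ added to $Z_2$. In the system $N^{m,m'}$:

- the empty coalition has the single power $W$;
- agent $i$ has the powers $S_k$ for $k\in J$ with $k\equiv i$, and $\{z\}$ for $z\in Z_i$;
- the coalition $\{i,i+1\}$ has the power $\{x_{i-1},x_i\}$, the powers $\{x_{i+1},z_k\}$ for $k\in J^-$ with $k\equiv i+1$, and the powers $\{z\}$ for $z\in Z_i\cup Z_{i+1}$;
- the coalition $\{0,1\}$ has in addition the powers $\{x_0,s\}$ and $\{x_2,e\}$;
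- the grand coalition has all singletons.

**Lemma 12.** If $m=m'$, then $N^{m,m'}$ is the actual system of a serial deterministic game. If $m\ne m'$, it is not the actual system of any game.

*Proof.* Let $m=m'$, so that $J=\{0,1,\dots,6m+1\}$. Give agent $i$ the actions $a_k$ for $k\in J$ with $k\equiv i$, and $f_z$ for $z\in Z_i$. Writing profiles as sets of actions, let the available profiles and their outcomes be
$$\begin{gathered}
\{a_k,a_{k+1},a_{k+2}\}\mapsto\{x_k\},\qquad \{a_k,f_{z_k},a_{k+2}\}\mapsto\{z_k\}\qquad(0\le k<6m),\\
\{a_0,a_1,f_s\}\mapsto\{s\},\qquad \{a_{6m},a_{6m+1},f_e\}\mapsto\{e\}.
\end{gathered}$$
Then $o(a_k)=S_k$ and $o(a_k,a_{k+2})=\{x_k,z_k\}$. The set $o(a_k,a_{k+1})$ is $\{x_0,s\}$ for $k=0$, is $\{x_2,e\}$ for $k=6m$, and is $\{x_{k-1},x_k\}$ otherwise. Every available joint action containing $f_z$ has outcome $\{z\}$. This gives exactly $N^{m,m}$.

Now let $m\ne m'$, and suppose that a game represents $N^{m,m'}$. We prove the following for every $k\ge0$, contradicting the finiteness of $J$.

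> $(*_k)$ We have $k,k+1\in J$, and there are actions $a$ of agent $k$ and $b$ of agent $k+1$ with $o(a)=S_k$, $o(b)=S_{k+1}$ and $x_k\in o(a,b)$.

For $k=0$, take $(a,b)$ with outcome $\{x_0,s\}$. The only powers of agents 0 and 1 containing $s$ are $S_0$ and $S_1$, respectively. This proves $(*_0)$.

Assume $(*_k)$, and choose an action $c$ of agent $k+2$ with $x_k\in o(a,b,c)$. The only powers of the coalition $\{k+2,k\}$ containing $x_k$ are the sets $\{x_k,z_j\}$ with $j\in J^-$ and $j\equiv k$. So $o(a,c)$ has this form. Since $o(a,c)\subseteq S_k$, we have $j\in\{k-2,k\}$, and the congruence gives $j=k$.

Thus $k\in J^-$ and $k+2\in J$. Moreover $o(c)\supseteq\{x_k,z_k\}$, which forces $o(c)=S_{k+2}$.

The set $o(b,c)$ is a power of $\{k+1,k+2\}$ containing $x_k$. So it is either $\{x_k,x_{k+1}\}$ or $\{x_2,e\}$. In the second case $e\in S_{k+1}\cap S_{k+2}$, so $6m$ and $6m'+1$ are consecutive integers. That forces $m=m'$. Hence the first case holds, and $b,c$ witness $(*_{k+1})$. ∎

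To finish the proof of Theorem 4, divide $\operatorname{Inc}(N^{m,m'})$ into three parts.

- The *even part* consists of the states $z_k$ with $k$ even, and the powers of nonempty coalitions that contain such a state.
- The *odd part* is defined likewise.
- The *base* consists of all remaining elements.

No power of a nonempty coalition contains states $z_k$ of both parities. So the even and odd parts are disjoint, and the membership relation never connects them. The base is the same finite structure for all $m,m'$, once the elements $(\emptyset,W)$ are identified. Name its elements by constants.

The substructure on the base and the even part depends only on $m$. The substructure on the base and the odd part depends only on $m'$; call it $\mathfrak O_{m'}$.

Fix a quantifier rank $q$. There are only finitely many MSO theories of rank $q$ in this signature [18, Chapter 7]. So there are $m\ne m'$ such that Duplicator wins the $q$-round MSO Ehrenfeucht–Fraïssé game on $\mathfrak O_m$ and $\mathfrak O_{m'}$.

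She then wins on $\operatorname{Inc}(N^{m,m})$ and $\operatorname{Inc}(N^{m,m'})$. She copies moves on the base and even part, and uses her strategy on the base and odd part, splitting set moves accordingly. The two strategies agree on the base because its elements are named.

So these structures satisfy the same MSO sentences of rank $q$. By Lemma 12, the first system is $\Lambda$-representable and the second is not.

For $n>3$, apply the same argument to the systems $(N^{m,m'})^+$ of Lemma 7. The elements $(C,W)$, for coalitions $C$ consisting only of additional agents, go into the base. ∎

## 7. Alpha powers for all eight classes

Let $E$ be a system in which each $E_C$ is closed under supersets. Let $T$ be the union of the minimal members of $E_\emptyset$. Following [1, 2], call $E$ *$\alpha$-representative* if:

- **(A1)** if $E_\emptyset\neq\emptyset$, it has exactly one minimal member, which is then $T$;
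- **(A2)** $\emptyset\notin E_C$ for all $C$;
- **(A3)** every $X\in E_C$ includes some $Y\in E_C$ with $Y\subseteq T$;
- **(A4)** $E_B\subseteq E_C$ whenever $B\subseteq C$.

It is an *$\alpha$-representative $\Lambda$-system* if it also satisfies those of the following conditions that are named in $\Lambda$:

- **($\mathsf S$)** every $E_C$ is nonempty;
- **($\mathsf I$)** if $B\cap C=\emptyset$, $X\in E_B$ and $Y\in E_C$, then $X\cap Y\in E_{B\cup C}$;
- **($\mathsf D$)** the minimal members of $E_{Ag}$ are singletons, and their union includes $T$.

The construction below is a variant of the classical one for standard games [5, 6], in which coalitions form by making identical announcements.

**Proof of Theorem 5.** The alpha system of every $\Lambda$-game satisfies these conditions, for every $n$ and $\Lambda$. This is proved in [2] and restated as [1, Theorem 3]. We prove the converse.

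If $E_\emptyset=\emptyset$, then (A2) and (A3) make every $E_C$ empty. In that case $\mathsf S\notin\Lambda$, and a game with one action per agent and no available profile suffices. So assume $E_\emptyset\ne\emptyset$. Then $T\ne\emptyset$, and $T\in E_C$ for all $C$. Put
$$A_i=\{\mathrm{pass}\}\cup\{(B,X):i\in B\subseteq Ag,\ X\in E_B,\ X\subsetneq T\}.$$

An action $(B,X)$ is *signed* in a joint action $p$ if every $i\in B$ lies in the domain of $p$ and has $p(i)=(B,X)$. Distinct actions signed in $p$ have disjoint coalitions. Let $Z(p)$ be the intersection of $T$ with all sets $X$ occurring in actions signed in $p$.

If $\mathsf I\in\Lambda$, call every joint action *admissible*. Otherwise, call $p$ admissible if at most one action is signed in it. For an admissible joint action $p$ of $C$ we have
$$Z(p)\in E_C.\tag{3}$$
This follows from (A4) if at most one action is signed, and from ($\mathsf I$) and (A4) otherwise. In particular $Z(p)\neq\emptyset$.

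Put $o(\sigma)=Z(\sigma)$ for admissible profiles, and $o(\sigma)=\emptyset$ for the others. Extending a joint action preserves its signed actions, and extending it by passes creates no new ones. Hence $o(p)=Z(p)$ for every admissible joint action $p$, and $o(p)=\emptyset$ for every other one. The game is serial, and it is total if $\mathsf I\in\Lambda$.

We claim that the actual powers of $C$ are exactly the sets $X\in E_C$ with $X\subseteq T$. One inclusion is (3). For the other, $C$ obtains $T$ when all its members pass. If $X\in E_C$ and $X\subsetneq T$, then $C\ne\emptyset$ by the minimality of $T$, and $C$ obtains $X$ when all its members play $(C,X)$. This proves the claim. By (A3), the alpha system of the game is $E$.

If $\mathsf D\in\Lambda$, apply Lemma 6. This preserves seriality, totality, and the powers of all coalitions other than $Ag$. The alpha powers of $Ag$ become the sets that meet $T$. These are exactly the members of $E_{Ag}$: every member meets $T$ by (A2) and (A3), and $\{w\}\in E_{Ag}$ for every $w\in T$ by ($\mathsf D$).

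For finite $W$ we have $|A_i|\le2^{|W|+n-1}$, and Lemma 6 multiplies this by at most $|W|$. ∎
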